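# LOOSE MINIMAL TORI IN SPHERES AND OBSTRUCTIONS TO SMOOTHING SPECIAL LAGRANGIAN CONES.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embedded minimal Legendrian tori in the sphere of $\mathbb C^m$ are studied as Legendrian knots. For every $m\ge 9$ such tori are constructed which are loose. The special Lagrangian cones over them have no smoothing of rate $\le 0$ and no exact smoothing of any rate, although the topological obstructions vanish. In the five-dimensional sphere minimal tori are shown to represent infinitely many Legendrian knot types.

## 1. Introduction.

The complexly normal minimal tori of Sharipov [1] are now called minimal Legendrian tori. Minimal Legendrian submanifolds of spheres are the links of special Lagrangian cones [2], which model the singularities of special Lagrangian submanifolds. Many examples are known (see [1, 3–8]). Two basic questions about such a cone are much less understood: what is the Legendrian knot type of its link, and can its vertex be smoothed?

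Area-minimizing hypercones with an isolated singularity can always be smoothed [9]. Schoen asked whether this holds for special Lagrangian cones. Haskins and Pacini [10] answered negatively by means of topological obstructions, under which the link does not bound even an immersed Lagrangian of zero Maslov class. As for knot types, the link of the Harvey–Lawson cone is known to be rigid, that is, not loose [11]. To my knowledge no minimal Legendrian submanifold was known to be loose in the sense of Murphy [12].

The following two theorems are proved below. The terms are defined in Section 2.

**Theorem 1.** *For every $m\ge9$ there is a sequence of special Lagrangian cones in $\mathbb C^m$, whose links are embedded tori $T^{m-1}$ of volume tending to infinity, with the following properties.*

1. *The links are loose, and they are all Legendrian isotopic to each other.*
2. *None of the cones has a smoothing of rate $\le0$, or an exact smoothing of any rate.*
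3. *Each link bounds an immersed Lagrangian $D^2\times T^{m-2}$ of zero Maslov class.*

Thus a calibrated singularity can be completely flexible, and the knot type of its link does not bound its density. Rates $\le0$ are those used in Joyce's desingularization theory [13]. In the five-dimensional sphere the same construction behaves in the opposite way.

**Theorem 2.** *Embedded minimal Legendrian tori in $S^5$ represent infinitely many Legendrian isotopy classes.*

The tori themselves are not new. They belong to a family of Joyce [5], which for $m=3$ is also found in [3, 4]. What is new is the determination of their symplectic topology. Two questions are left open: whether loose links exist for $m\le 8$, and whether the cones of Theorem 1 have non-exact smoothings of positive rate.

## 2. Legendrian knot types and smoothings of cones.

Let $\omega$ and $\Omega=dz_1\wedge\dots\wedge dz_m$ be the standard forms on $\mathbb C^m$. A Lagrangian submanifold is *special* if $\Omega$ has constant phase on it. The cone $C$ over a Legendrian submanifold $\Lambda$ of a sphere is special exactly when $\Lambda$ is minimal.

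**Definition.** A *smoothing* of $C$ of *rate* $\varkappa<2$ is a connected, properly embedded, smooth special Lagrangian submanifold $L$ which outside a compact set is the normal graph over $C$ of a field $\nu$ with $|\nu|+r|\nabla\nu|=O(r^{\varkappa-1})$, where $r=|z|$. It is *exact* if the Liouville form is exact on it.

A connected Legendrian submanifold of dimension $n\ge2$ is *loose* if some Darboux chart meets it in the product of a zigzag in $\mathbb R^3$ and the zero section of $\{|q|<\varrho,\ |p|<\varrho\}\subset T^*\mathbb R^{n-1}$, the action of the zigzag being less than a fixed multiple of $\varrho^2$ [12]. We use the following known facts.

- **(A)** Loose Legendrian submanifolds which are formally isotopic are Legendrian isotopic. For $n\ge3$, Legendrian embeddings of a closed connected oriented $n$-manifold in $\mathbb R^{2n+1}$ with given rotation class and Thurston–Bennequin number form at most two formal classes ([12] and its appendix).
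- **(B)** A loose Legendrian in the standard sphere has no embedded exact Lagrangian filling in the ball. Indeed, its contact homology vanishes [12], whereas a filling induces an augmentation [14].
- **(C)** A Legendrian curve on a convex torus which crosses the dividing set $2k$ times has twisting $-k$ relative to the torus. Suppose Legendrian knots $K,K'$ in a tight 3-manifold cobound an embedded annulus, with twistings $t(K)<t(K')\le0$ relative to it. Then there is a bypass along $K$ (the imbalance principle, [15, §3]). Hence $K$ is a stabilization [16, Lemma 2.20].

## 3. Invariant minimal tori and their reduced knots.

Fix integers $n_1\ge\dots\ge n_m$ whose differences have greatest common divisor $1$. Let $\bar n$ be their mean and put
$$
d=n_1-n_m,\qquad \lambda_j=n_j-\bar n,\qquad S=\sum\lambda_j^2 .
$$
For $z_j=|z_j|e^{i\theta_j}$ put
$$
w=\prod z_j,\qquad \alpha=\sum\theta_j,\qquad \psi=\sum n_j\theta_j .
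$$
The diagonal unitary matrices preserving $\alpha$ and $\psi$ form a connected torus $H$ of dimension $m-2$. It acts freely at points where at most one coordinate vanishes.

We work in the sphere $|z|^2=m$. The zero level $Z$ of the moment map of $H$ in this sphere is given by
$$
|z_j|^2=1+\lambda_jh,\qquad h_-=-1/\lambda_1\le h\le h_+=-1/\lambda_m. \tag{3.1}
$$
For $h_-<h<h_+$ the quotient $M=Z/H$ has coordinates $(h,\alpha,\psi)$, and the contact form $\sum|z_j|^2d\theta_j$ descends to
$$
d\alpha+h\,d\varphi,\qquad d\varphi=d\psi-\bar n\,d\alpha. \tag{3.2}
$$
Preimages of Legendrian curves of $M$ are Legendrian in the sphere.

Following [5], consider the system
$$
\dot z_j=\lambda_j\,\bar w/\bar z_j. \tag{3.3}
$$
It preserves (3.1) and gives
$$
\dot h=2\operatorname{Re}w,\qquad \dot w=Q'(h),\qquad Q(h)=\prod(1+\lambda_jh)=|w|^2 .
$$
So $\operatorname{Im}w$ is constant. The function $\log Q$ is strictly concave, with maximum $0$ at $h=0$. Take $\operatorname{Im}w=-A$ with $0<A<1$, and write $\alpha=\sigma-\pi/2$, $|\sigma|<\pi/2$. Then
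$$
\sqrt{Q(h)}\cos\sigma=A,\qquad \dot h=2\sqrt{Q}\,\sin\sigma,\qquad \dot\varphi=A\sum\frac{\lambda_j^2}{1+\lambda_jh}>0,\qquad \dot\sigma=-h\dot\varphi. \tag{3.4}
$$
The point $(\sigma,h)$ runs counterclockwise along a convex oval $c$ around the origin. Let $\Phi(A)$ be the increment of $\psi$, or equally of $\varphi$, in one period. It is continuous in $A$.

**Lemma 1** (cf. [5]). *$\Phi\to\pi\sqrt{2S}$ as $A\to1$, and $\Phi\to\pi d$ as $A\to0$.*

*Proof.* We have $\ddot h=2Q'(h)$ and $Q''(0)=-S$. So as $A\to1$ the period tends to $2\pi/\sqrt{2S}$, while $\dot\varphi\to S$.

For the second limit let $h^\pm(q)$ be the positive and negative solutions of $Q(h)=q$. From $d\varphi=-d\sigma/h$ and $q=A^2/\cos^2\sigma$ we get
$$
\Phi=\int_{A^2}^1\Big(\frac1{h^+(q)}+\frac1{|h^-(q)|}\Big)\frac{A\,dq}{q\sqrt{q-A^2}} .
$$
The measure here has mass $2\arccos A\to\pi$. For fixed $\eta>0$ the interval $[\eta,1]$ contributes $O(A)$, since the singularity at $q=1$ is integrable. Hence $\Phi\to\pi(1/h_++1/|h_-|)=\pi d$. $\square$

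Let $N,k$ be coprime positive integers with $N/k$ strictly between $d/2$ and $\sqrt{S/2}$. By Lemma 1 we can choose $A$ with $\Phi(A)=2\pi N/k$. The solution then projects to a closed Legendrian curve $K\subset M$, along which $(\sigma,h)$ makes $k$ turns and $\psi$ makes $N$ turns. The curve $K$ is embedded, because $c$ is simple and $N,k$ are coprime. Its preimage $\Lambda_{k,N}$ is a principal $H$-bundle over a circle, hence an embedded Legendrian torus $T^{m-1}$.

The tangent spaces of the cone over $\Lambda_{k,N}$ are spanned by $z$, $\dot z$ and the vectors $(i\vartheta_jz_j)$ with $\vartheta\in\operatorname{Lie}H$. Dividing the $j$-th row of their determinant by $z_j$, we find
$$
\Omega\in w\cdot\bar w\cdot i^{m-2}\,\mathbb R=i^{m-2}\,\mathbb R. \tag{3.5}
$$
So the cone is special Lagrangian and $\Lambda_{k,N}$ is minimal.

The maps $(\sigma,h,\varphi)\mapsto(\varepsilon\sigma,\varepsilon h,\varphi)$, $0<\varepsilon\le1$, preserve the contact structure. They shrink $K$ through Legendrian knots towards the $N$-fold cover of the circle $K_0=\{\sigma=h=0\}$. The preimage of $K_0$ is the Harvey–Lawson torus
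$$
\Lambda_0=\{|z_j|=1,\ w=-i\}.
$$

In Sections 4 and 5 we assume
$$
n_1>\dots>n_m,\qquad d<N/k<\sqrt{S/2}. \tag{3.6}
$$
This is possible for $m\ge9$. Put $p=\lfloor m/2\rfloor$, and take for the $n_j$ the $p$ smallest and the $m-p$ largest integers of $[0,d]$. Then
$$
S=\frac{p(m-p)}m\,d^2+O(d).
$$
Since $p(m-p)>2m$ for $m\ge 9$, we have $S>2d^2$ when $d$ is large. For $m\le8$ no choice works, because $S\le md^2/4\le 2d^2$.

## 4. Looseness of the tori with $N>kd$.

Under (3.6) only $z_1$ vanishes at $h=h_-$, and only $z_m$ vanishes at $h=h_+$. So $H$ acts freely on $Z$, and $M$ is a closed contact 3-manifold. It is obtained from $T^2\times[h_-,h_+]$ by collapsing the circles of $(\alpha,\psi)$-direction $(1,n_1)$ at $h_-$ and of direction $(1,n_m)$ at $h_+$.

The substitution $\alpha=\theta_1+\theta_m$, $\psi=n_1\theta_1+n_m\theta_m$ turns (3.2) into $(1+\lambda_1h)d\theta_1+(1+\lambda_mh)d\theta_m$. Thus $M$ is covered by the standard 3-sphere, and it is tight. Translation in $\psi$ makes $M$ a circle bundle over a 2-sphere with latitude $h$ and longitude $\alpha$.

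The next lemma adapts the method used for torus knots in [16].

**Lemma 2.** *Under (3.6) the knot $K$ is a stabilization.*

*Proof.* Put $h_0=k/(N-k\lambda_1)$. The inequality $N/k>d=\lambda_1-\lambda_m$ says exactly that $0<h_0<h_+$.

Let $V$ be the solid torus lying over the disc bounded by $c$, so that $K\subset\partial V$. After shrinking we may assume that $h<h_0$ on $V$. The contact field $\sigma\partial_\sigma+h\partial_h$ is transverse to $\partial V$. Hence $\partial V$ is convex, with dividing set $\{\sigma=0\}$. By (3.4) the knot $K$ crosses this set $2k$ times, so its twisting relative to $\partial V$ is $-k$.

The region $P=\{h\le h_0\}\setminus\operatorname{int}V$ is a circle bundle over an annulus, so $P\cong T^2\times[0,1]$. We compute the class of $K$ in $H_1(P)$. Let $F$ be the class of the $\psi$-circle. Let $a_+$ and $a_-$ be the classes of the $\alpha$-circles at $h=h_0$ and at a level below $V$. The counterclockwise oval $c$, lifted with $\psi$ constant, has class $a_--a_+$. The collapse at $h_-$ gives $a_-+n_1F=0$. Therefore
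$$
[K]=k(a_--a_+)+NF=-\big(k\,a_++(kn_1-N)F\big).
$$

Let $K'$ be a straight closed curve of direction $(k,\,kn_1-N)$ on the torus $h=h_0$. On this direction the form (3.2) takes the value $k+h_0(k\lambda_1-N)=0$, so $K'$ is Legendrian. The contact planes are transverse to this torus, so the twisting of $K'$ relative to it is $0$.

The simple closed curves $K$ and $K'$ lie on the two boundary components of $P$ and are homologous up to sign. They cobound an embedded annulus transverse to $\partial P$, which induces the torus framings on them. Since $-k<0$, fact (C) applies. $\square$

**Lemma 3.** *Under (3.6) the torus $\Lambda_{k,N}$ is loose.*

*Proof.* That a stabilization times a closed manifold is loose is a known principle (cf. [17]). We check that it applies here.

Let $K$ be a stabilization of $K_1$, and let $\Lambda_1\cong K_1\times H$ be the preimage of $K_1$. By the equivariant neighbourhood theorem, a neighbourhood of $\Lambda_1$ is identified with a neighbourhood of the zero section in $J^1(K_1)\times T^*H$. Under this identification $Z$ corresponds to $J^1(K_1)\times H$.

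The knot $K$ is Legendrian isotopic to $K_1$ with an arbitrarily small zigzag inserted, and this isotopy lifts to the sphere. The lifted torus contains the product of the zigzag with the zero section of a fixed neighbourhood in $T^*H$. For a small zigzag this gives a loose chart. $\square$

Next we compute the classical invariants of $\Lambda=\Lambda_{k,N}$.

*The rotation class is trivial.* It is the class in $[\Lambda,U(m)]=K^{-1}(\Lambda)$ of the unitary frame formed by $z/|z|$ and a tangent frame. Shrinking gives a Legendrian regular homotopy from $\Lambda$ to a linear covering of $\Lambda_0$. For that covering and the translation-invariant framing, the frame is $\operatorname{diag}(e^{i\theta_j})$ times a constant matrix. Its class is the sum of the classes of the $e^{i\theta_j}$. This sum is zero, since $\sum\theta_j$ is constant.

*The Thurston–Bennequin number is zero.* The normalized homotopy $(z_1,sz_2,\dots,sz_m)$ contracts $\Lambda$ equivariantly into a circle. So $\Lambda$ bounds a chain swept out by $H$-orbits. Pass to the quotient of the free part of the sphere, which has dimension $m+1>3$. There this chain is two-dimensional, and the Reeb push-off of $\Lambda$ is a curve. A small perturbation of the curve misses the chain, so the linking number vanishes.

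By Lemma 3 and fact (A), the tori satisfying (3.6) lie in at most two Legendrian isotopy classes.

Now let $k\to\infty$, keeping $N/k$ in a compact subinterval of $(d,\sqrt{S/2})$. By Lemma 1 the parameter $A$ stays in a compact subset of $(0,1)$. The volume of $\Lambda_{k,N}$ is $k$ times a positive continuous function of $A$, so it tends to infinity. Passing to a subsequence proves assertion 1 of Theorem 1.

Along the boundary of $D^2\times T^{m-2}$, the product framing differs from the radial and translation-invariant one by a loop in $SO(2)$. This loop is contractible in $U(m)$. Since the rotation class is trivial, the Lagrangian frame of the cone extends over $D^2\times T^{m-2}$. The relative Gromov–Lees $h$-principle (see [10]) gives an immersed Lagrangian filling. Its Maslov class vanishes, because it vanishes on the boundary and $H^1$ of the filling injects into $H^1$ of the boundary. This proves assertion 3.

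## 5. Absence of smoothings.

Let $C$ be the cone over $\Lambda_{k,N}$, with (3.6) in force.

Suppose first that $L$ is an exact smoothing. In a dilation-invariant Weinstein neighbourhood of $C$, the end of $L$ is the graph of an exact form $df$ with $f=o(r^2)$. Cutting off $f$ at a large radius gives an embedded exact filling of $\Lambda_{k,N}$. This contradicts Lemma 3 and fact (B).

Suppose next that $L$ has rate $\le0$. For $\vartheta\in\operatorname{Lie}H$ the function $\mu=\sum\vartheta_j|z_j|^2$ vanishes on $C$, so it is bounded on $L$. An orthonormal tangent frame of $L$ is a unitary basis, and $L$ is minimal. Hence $\Delta_L\mu=2\sum\vartheta_j=0$.

The end of $L$ is connected, so Harnack's inequality on annuli shows that $\mu$ has a limit at infinity. By the maximum principle $\mu$ is constant. Its Hamiltonian field is therefore tangent to $L$, and $L$ is $H$-invariant. Assertion 2 of Theorem 1 now follows from the next statement.

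**Lemma 4.** *Let the $n_j$ be distinct. If the cone over $\Lambda_{k,N}$ has an $H$-invariant smoothing $L$, then $N\le kd$.*

*Proof.* We count intersections of $L$ with singular fibres of the Harvey–Lawson fibration [2]. The reduction to pseudoholomorphic curves is of the kind used in [18].

*Step 1. The moment level.* The moment map of $H$ is constant on $L$. So $L$ lies in a set
$$
Y=\{z:\ |z_j|^2=b_j+u+\lambda_jh\ \text{ for some }u,h\in\mathbb R\},
$$
where $b$ is a constant vector orthogonal to $(1,\dots,1)$ and to $\lambda$. We regard $h$ as a function on $Y$, and write $w=x+iy$.

On $Y$ we have $u\ge\max_j(-b_j-\lambda_jh)$, with equality exactly where $w=0$. This maximum is a convex piecewise linear function of $h$. Denote its corners by $h_1<\dots<h_s$.

At the corner $h_l$ the maximizing index changes from some $i$ to some $j$ with $e_l=n_i-n_j>0$. The index is $1$ on the far left and $m$ on the far right. Therefore
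$$
e_1+\dots+e_s=d. \tag{5.1}
$$
Two or more coordinates vanish only where $w=0$ and $h$ is a corner.

At a point of $L$ at most two coordinates vanish. Indeed, suppose $z_i=z_j=z_t=0$. The circle in $H$ acting on these coordinates with weights $n_j-n_t$, $n_t-n_i$, $n_i-n_j$, and trivially on the others, fixes the point. It preserves the Lagrangian tangent space, so its weights are symmetric under change of sign. This is impossible for three nonzero weights. Hence $H$ has finite stabilizers on $L$.

*Step 2. Pseudoholomorphic curves.* Near an orbit with finite stabilizer, take a four-dimensional slice $Y'$ for the action on $Y$. It carries the reduced Kähler form and the nowhere vanishing $(2,0)$-form $\Theta$ obtained by contracting $i^{2-m}\Omega$ with a basis of $\operatorname{Lie}H$.

After $\Theta$ is rescaled by a positive function, the Kähler form, $\operatorname{Im}\Theta$ and $\operatorname{Re}\Theta$ are the forms of an almost quaternionic Hermitian structure. Surfaces on which the first two vanish are complex curves for the third almost complex structure $J$. By (3.5), $L\cap Y'$ is such a curve.

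The regular fibres of the map $x+ih:Y\to\mathbb C$ also give $J$-curves. Indeed, they are Lagrangian and invariant under the diagonal torus of $SU(m)$. On them $\Omega$ is a real multiple of $i^{m-1}dw=i^m dy$, which is the phase (3.5). Choose the sign of $J$ so that $x+ih$ induces their complex coorientation. One choice works everywhere, since $Y\cap\{w\ne0\}$ is connected.

Put
$$
\pi_l=x+i(h-h_l),\qquad F_l^\pm=\{z\in Y:\ \pi_l=0,\ \pm y\ge0\}.
$$
Consider a point of $F_l^\pm$ where exactly two coordinates $z_i,z_j$ vanish. Near it $F_l^\pm$ is given in $Y$ by $z_j=\pm i\bar z_i\bar v/|v|$, where $v$ is the product of the other coordinates. So $F_l^+$ and $F_l^-$ meet the slice in two smooth transverse $J$-discs.

By (3.4), on the end of $L$ we have $y<0$ and $\pi_l\ne0$. By unique continuation and compactness, $L$ meets $\bigcup F_l^\pm$ in finitely many orbits. These include all its non-free orbits.

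Remove small neighbourhoods of these orbits from $L\cap\{r\le R\}$, with $R$ large, and divide by $H$. The result is a compact surface $\Sigma$, oriented by $J$. Its boundary consists of small loops and one outer curve, which after rescaling is close to $K$.

*Step 3. A circle-valued function.* Put
$$
G_l=x+i\min(y,\,h-h_l),\qquad E=e^{i\psi}\Big(\frac w{|w|}\Big)^{-n_1}\prod_{l=1}^s\Big(\frac{G_l}{|G_l|}\Big)^{e_l}.
$$
The function $E$ is $H$-invariant. It is defined where $w\neq 0$, outside $\bigcup F_l^+$.

It extends continuously to all of $Y\setminus\bigcup F_l^+$. To see this, take a point where only $z_j$ vanishes. Near it $G_l=w$ for $h_l<h$, and $G_l\ne0$ for $h_l>h$. So, up to a continuous factor,
$$
E=e^{i\psi}(w/|w|)^{-n_j}=\prod_t(z_t/|z_t|)^{n_t-n_j},
$$
and this product does not involve $z_j$.

Near points of $F_l^+$ with $y>0$ we have $G_l=\pi_l$. Thus $E$ has winding number $e_l$ on a positive meridian of $F_l^+$, and $0$ on a meridian of $F_l^-$. The function $\pi_l$ has winding number $1$ on both meridians.

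*Step 4. The count.* Take an orbit of $L$ in $F_l^+\cup F_l^-$. Let $\nu_\pm$ be the local intersection numbers of $L$ with $F_l^\pm$ in the slice. By positivity of intersections of $J$-curves [19], $\nu_\pm\ge0$.

A small circle in $L\cap Y'$ around the point is homologous, in the complement of the discs, to $\nu_+$ meridians of $F_l^+$ plus $\nu_-$ meridians of $F_l^-$. So $E$ winds $e_l\nu_+$ times on it, and $\pi_l$ winds $\nu_++\nu_-$ times. This circle covers the corresponding small loop $\gamma$ of $\Sigma$ with positive degree. Hence
$$
0\le\operatorname{wind}(E,\gamma)\le e_l\operatorname{wind}(\pi_l,\gamma). \tag{5.2}
$$
For $l'\neq l$ the function $\pi_{l'}$ has winding number zero on $\gamma$.

On the outer curve $w$ and all the $G_l$ lie in the lower half-plane. So $E$ winds there as $e^{i\psi}$ does, that is, $\pm N$ times. By (3.4) each $\pi_l$ winds $\pm k$ times there.

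The functions $E$ and $\pi_l$ do not vanish on $\Sigma$, so each outer winding number equals the sum over the small loops. Summing (5.2) and using (5.1), we get
$$
N\le\sum_l e_l\,k=kd. \qquad\square
$$

This completes the proof of Theorem 1.

## 6. Knotted minimal tori in the five-dimensional sphere.

Now let $m=3$ and $(n_1,n_2,n_3)=(1,1,0)$. Then $d=1$ and $S=2/3$. Section 3 gives an embedded minimal torus $\Lambda_{k,N}\subset S^5$ for all coprime $k,N$ with
$$
\sqrt3<k/N<2. \tag{6.1}
$$
A generic Legendrian isotopy misses a given point, so we may work in $S^5\setminus\{\mathrm{pt}\}\cong J^1(\mathbb R^2)$, with front coordinates $(q,t)$.

For a connected closed Legendrian $\Lambda$, consider compactly supported constructible complexes of sheaves over $\mathbb F_3$ on $\mathbb R^2\times\mathbb R$, of microlocal rank one, with microsupport $\Lambda$. Let $\mathcal N(\Lambda)$ be the number of their isomorphism classes up to shift. This number is finite, since the front determines a finite stratification and bounds the ranks and degrees of the stalks. It is invariant under Legendrian isotopy by [20] (see also [21]). To prove Theorem 2 it suffices to show that $\mathcal N(\Lambda_{k,N})$ is unbounded.

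*The front of $\Lambda_0$* (cf. [11]). After rescaling and a unitary change of coordinates, $H$ rotates $\zeta=(z_1,z_2)$ by real rotations, and $\Lambda_0$ is given by
$$
\zeta=\sqrt{2/3}\,e^{i\tau}(\cos s,\sin s),\qquad z_3=\beta e^{-2i\tau},\qquad \beta=1/\sqrt3 .
$$
The Cayley transform from the point $(0,0,1)$ is $H$-equivariant and has Lagrangian projection $q+ip=\zeta/(1-z_3)$. Up to a constant factor this equals $B(\tau)(\cos s,\sin s)$. With $v=\cos\tau$ and $D=(1+\beta)^2-4\beta v^2$ we have
$$
\operatorname{Re}B=v\Big(1+\frac{\beta-\beta^2}{D}\Big),\qquad \operatorname{Im}B=\frac{\sin\tau\,(1+\beta-4\beta v^2)}{D}.
$$
The first expression is odd and increasing in $v$. The second changes sign exactly once on $0<\tau<\pi/2$.

Integrating $dt=p\,dq$, we find that the front is $t=\pm g(|q|)$, $|q|\le x_0$. Here $g$ is an odd function, smooth on $(-x_0,x_0)$ and positive on $(0,x_0)$, with $g'(0)>0$ and $g(x_0)=0$. The front has a cusp circle at $|q|=x_0$ and a cone point at $q=0$.

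Let $\mathcal F$ be the rank one local system with monodromy $-1$ on the solid torus $-g(|q|)\le t<g(|q|)$, extended by zero. It has microsupport $\Lambda_0$ and microlocal rank one. Only the cone point needs checking. Near it $\Lambda_0$ has the generating function
$$
\frac{g(|q|)}{|q|}\,(q_1\cos s+q_2\sin s),\qquad s\in S^1 .
$$
There $\mathcal F$ is the direct image of the twisted constant sheaf on the closed epigraph of this function, because the twisted cohomology of the circle vanishes. The microsupport estimate for proper direct images gives the claim.

*The front of $\Lambda_{k,N}$.* After shrinking, $\Lambda_{k,N}$ is the $H$-invariant satellite of $\Lambda_0$ with pattern $K\subset J^1(K_0)$. The front of $K$ is the graph $\sigma=f(\varphi)$ of a function of period $2\pi N/k$ with one maximum and one minimum per period.

Deform $f$, within such functions, to a smoothed sawtooth. This is a Legendrian isotopy. It shows that the pattern is the closure of the positive braid $\delta^k$ on $N$ strands, where $\delta$ takes the top strand to the bottom. Since $\delta^N=\Delta^2$, with $\Delta$ the half twist, we may use the word $\delta^{k-N}\Delta\Delta$.

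Move all crossings into an annulus on the upper sheet of the front of $\Lambda_0$. Outside this annulus the satellite consists of $N$ small vertical translates of $\Lambda_0$.

*Sheaves on $\Lambda_{k,N}$.* Outside the annulus take the direct sum of the corresponding translates of $\mathcal F$. Near the upper sheet this sum is the sheaf of the standard flag in $\mathbb F_3^N$, tensored with the local system of monodromy $-1$.

To extend it across the crossings, take a sequence of flags which starts and ends at the standard flag. Consecutive flags must differ exactly in the subspace indicated by the corresponding letter of the word. Each such sequence defines a sheaf of microlocal rank one on the braid [21]. We tensor it with the same local system and glue.

At each of the $(k-N)(N-1)$ crossings of $\delta^{k-N}$ there are three choices. Any resulting flag can be joined to the standard one along $\Delta\Delta$, because there is a flag opposite to both.

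If two such sheaves are isomorphic, their flag sequences differ by an automorphism of $\mathbb F_3^N$ preserving the standard flag. There are at most $3^{N(N+1)/2}$ such automorphisms. Hence
$$
\log_3\mathcal N(\Lambda_{k,N})\ \ge\ (k-N)(N-1)-\tfrac12N(N+1).
$$
By (6.1), $k-N>0.7N$, so the right side tends to infinity with $N$. Theorem 2 is proved.
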